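# Artificial magnetic flux in momentum space beyond the single-band approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weakly trapped particle with Rashba spin-orbit coupling and a Zeeman field behaves in momentum space like a Fock-Darwin oscillator, or like a ring threaded by a Berry flux $\Phi$. We derive exact counterparts of both descriptions from the full Hamiltonian, for every spin $F$ and every strength of the trap, coupling and field. The lowest energy at fixed angular momentum is a strictly convex function of that angular momentum, so the ground state changes only in unit steps. When the band has a single minimum, the ground state always has azimuthal quantum number $m=0$, and generalised Fock-Darwin frequencies bound the level spacings from below. When it has a ring of minima, the ground state always obeys $|m-\Phi/\Phi_0|<2$. The familiar value $1/2$ is recovered for very weak and for very strong traps, but we show that $2$ is the best constant valid for all spins and traps.

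## I. Introduction

The Berry curvature of an energy band acts on a trapped particle as a magnetic field in momentum space [1,2]. Price, Ozawa, Cooper and Carusotto [3] applied this idea to a spin-$F$ particle with Rashba coupling, a Zeeman field and a harmonic trap, extending earlier work at zero field [4]. They found a Fock-Darwin spectrum when the lowest band has one minimum, and the spectrum of a flux-threaded ring when it has a ring of minima. In the second case the ground state changes its angular momentum whenever the enclosed Berry flux passes a half-integer number of flux quanta.

The same half-integer rule has since been used to predict chiral Wigner crystals [5], and the quantum metric has been included in related single-band models [6]. These treatments project onto one band, and the rule further assumes that the particle stays close to the ring. The unprojected spin-1/2 problem has been studied numerically and perturbatively [7], and related Dicke models by large-spin expansions [8]. We know of no earlier result that connects the Berry flux to the exact ground state at arbitrary trap strength.

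In this paper, we establish such a connection. We derive two exact relations for the spacing between the lowest levels of neighbouring angular momentum. One generalises the Fock-Darwin frequencies and the other the spectrum of the ring. Together they place every ground-state transition within $3/2$ flux quanta of its half-integer value, and we show that this constant is optimal. We also prove that the spacings increase strictly, so that no angular momentum is ever skipped.

Our main tool is the theory of stable polynomials, which underlies Lee-Yang theorems [9,10] and negative dependence in particle systems [11]. Wei [12] recently showed that stability-preserving evolutions on finite-dimensional spaces have concave sector growth rates, and reports an independent proof by Jiang for token graphs. Our proof of *non-strict* convexity uses the same mechanism, in an unbounded problem. The strictness, the bound on neighbouring wave functions and the flux rule need further arguments, which we give here.

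We first introduce the model and derive the exact level spacings. We then treat the single minimum and ring minima regimes in turn, and study the crossover between them at large spin. We close with experimental considerations. The arguments involving stable polynomials are in the Appendices.

## II. Spin-Orbit-Coupled Spin-$F$ Particle with a Harmonic Trap

### A. The Hamiltonian and the Single-Band Predictions

We set $\hbar=1$ and consider

$$
\mathcal H=\frac{\mathbf p^2}{2M}+\frac{\lambda}{F}(p_xF_y-p_yF_x)-\frac{\Delta}{F}F_z+\frac{\kappa}{2}\mathbf r^2, \tag{1}
$$

with $M,\lambda,\kappa>0$. The normalisation is that of the Appendix of Ref. [3]. Besides $\omega=\sqrt{\kappa/M}$, $\zeta=\lambda^2M/\Delta$ and $\chi=\omega/\Delta$, we use

$$
U=\frac{M\lambda^2}{F^2},\qquad \nu=\frac{F\Delta}{M\lambda^2}=\frac F\zeta .
$$

The total angular momentum $J=L_z+F_z$ is conserved and takes values $j\in F+\mathbb Z$. We write $E_j$ for the lowest energy with $J=j$, and $\delta_j=E_j-E_{j-1}$.

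For $\Delta>0$, the azimuthal quantum number of Ref. [3] is $m=j-F$. The lowest band has a single minimum if $\nu\ge F$. If $0<\nu<F$, it has a ring of minima of radius $p_0$, which encloses the flux $\Phi/\Phi_0=\nu-F$, where $\Phi_0=2\pi$. Thus

$$
m-\Phi/\Phi_0=j-\nu, \tag{2}
$$

and the ring model predicts

$$
\delta_j\simeq\frac{\kappa}{p_0^2}\Big(j-\frac12-\nu\Big). \tag{3}
$$

### B. The Full Hamiltonian in Momentum Space

Let $z=\rho e^{i\varphi}=(p_x+ip_y)/\sqrt{M\omega}$. After a quarter turn of the spin about the field axis,

$$
\mathcal H=\frac\omega2\left(-4\partial_z\partial_{\bar z}+z\bar z\right)-g(\bar zF_++zF_-)-U\nu F_z,\qquad 4g^2=U\omega. \tag{4}
$$

The last two terms are infinitesimally bounded relative to the oscillator. The spectrum is therefore discrete, and the eigenfunctions are smooth and rapidly decaying. On states $(2\pi)^{-1/2}\sum_s u_s(\rho)e^{i(j-s)\varphi}|s\rangle$, where $F_z|s\rangle=s|s\rangle$, the Hamiltonian acts as

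$$
\mathcal H_j=\frac\omega2\left[-\frac1\rho\partial_\rho\rho\,\partial_\rho+\frac{(j-F_z)^2}{\rho^2}+\rho^2\right]-2g\rho F_x-U\nu F_z. \tag{5}
$$

The off-diagonal entries are non-positive and connect all spin components. By the Perron-Frobenius theorem, the lowest state $\psi_j$ is non-degenerate, and all its components $u_{j,s}(\rho)$ are positive for $\rho>0$. In particular, $E_j$ is analytic in the parameters. Comparing centrifugal terms in Eq. (5) gives

$$
\delta_j>0\quad(j>F),\qquad \delta_j<0\quad(j\le -F). \tag{6}
$$

We shall also need the strong-trap limit, $\omega\to\infty$ at fixed $F,U,\nu$. For $|j|\le F$, non-degenerate perturbation theory in $g/\omega$ about $e^{-\rho^2/2}|j\rangle$ gives $E_j-\omega\to\frac U2[j^2-F(F+1)]-U\nu j$. Hence

$$
\delta_j\to U\Big(j-\frac12-\nu\Big)\qquad(-F<j\le F). \tag{7}
$$

## III. Exact Level Spacings

### A. Two Properties of the Lowest States

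Two facts replace the single-band approximation. Both hold for all parameters and all $j$. The first, proved in Appendix B, is that neighbouring radial wave functions can differ only slowly:

$$
\left|\rho\,\partial_\rho\ln\frac{u_{j,s}}{u_{j-1,s}}\right|\le1\qquad\text{for all } s \text{ and all }\rho>0. \tag{8}
$$

The second, proved in Appendix C, is strict convexity:

$$
\delta_{j+1}>\delta_j. \tag{9}
$$

Fix $j$, and abbreviate $u_s=u_{j,s}$, $v_s=u_{j-1,s}$ and $\delta=\delta_j$. Since these functions are positive,

$$
\overline{f}=\frac{\sum_s\int f(\rho,s)\,\rho^2u_sv_s\,d\rho}{\sum_s\int\rho^2u_sv_s\,d\rho}
$$

is an average over a probability distribution. We define $\eta=\overline{\rho\,\partial_\rho\ln(u_s/v_s)}$. Then

$$
|\bar s|<F,\qquad|\eta|\le1. \tag{10}
$$

For $-F<j\le F$, the second inequality is strict. Indeed, $\eta=\pm1$ would require $u_s/v_s\propto\rho^{\pm1}$ for every $s$. A component with no orbital angular momentum is positive at the origin, by the strong maximum principle, while all other components vanish there. So as $\rho\to0$ the ratio diverges for $s=j$ and vanishes for $s=j-1$, which excludes both signs.

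### B. The Equations of Motion

From Eq. (4),

$$
[\mathcal H,[\mathcal H,\bar z]]=\omega^2\bar z-2g\omega F_-,\qquad[\mathcal H,F_-]=U\nu F_--2g\bar zF_z .
$$

Take matrix elements between $\psi_{j-1}$ and $\psi_j$. The numbers $A=\langle\psi_{j-1}|\bar z|\psi_j\rangle$ and $B=\langle\psi_{j-1}|F_-|\psi_j\rangle$ are positive, and they satisfy

$$
(\omega^2-\delta^2)A=2g\omega B,\qquad(U\nu+\delta)B=2gA\bar s .
$$

It follows that $|\delta|<\omega$ and that

$$
\boxed{\;\Big(\nu+\frac\delta U\Big)\Big(1-\frac{\delta^2}{\omega^2}\Big)=\bar s\;} \tag{11}
$$

### C. The Momentum-Space Wronskian

Let $W=\rho\sum_s(v_su_s'-u_sv_s')$. When the radial equations for $u$ and $v$ are cross-multiplied and subtracted, the spin-orbit and Zeeman terms cancel, leaving

$$
\frac12W'=\sum_s\left[\frac{j-\frac12-s}{\rho}-\frac\delta\omega\rho\right]u_sv_s .
$$

We multiply by $\rho^3$ and integrate by parts. The boundary terms vanish, and $W=\sum_su_sv_s\,\rho\,\partial_\rho\ln(u_s/v_s)$. Therefore $-\frac32\eta=j-\frac12-\bar s-\delta\,\overline{\rho^2}/\omega$. In physical units,

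$$
\boxed{\;\delta=\frac{\kappa}{\overline{p^2}}\Big(j-\frac12-\bar s+\frac32\eta\Big)\;} \tag{12}
$$

This is the exact form of the ring spectrum. The approximation (3) amounts to setting $\overline{p^2}=p_0^2$, $\bar s=\nu$ and $\eta=0$.

### D. Level Crossings

At a crossing, $\delta_j=0$, so Eq. (11) gives $\bar s=\nu$ exactly, and Eq. (12) gives $\nu=j-\frac12+\frac32\eta$. By Eq. (6), a crossing requires $-F<j\le F$, where $|\eta|<1$. Every crossing therefore obeys

$$
|\nu|<F,\qquad\Big|\nu-\Big(j-\frac12\Big)\Big|<\frac32. \tag{13}
$$

On either side of this window, $\delta_j$ is continuous and non-zero on a connected set of parameters $(\omega,U,\nu)$. Its sign can be read from Eq. (7). For $-F<j\le F$,

$$
\delta_j<0\ \text{ if }\ \nu\ge\min(F,j+1),\qquad\delta_j>0\ \text{ if }\ \nu\le\max(-F,j-2). \tag{14}
$$

By Eq. (9), $\psi_j$ is a ground state precisely when $\delta_j\le0\le\delta_{j+1}$. The ground state is thus at most doubly degenerate, and by Eq. (6) it has $|j|\le F$.

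### E. The Total Energy

Convexity also locates the energies themselves. Let $|\mu|<\omega$, $\gamma=1-\mu^2/\omega^2$ and $\mathbf x=2g\boldsymbol\rho$, where $\boldsymbol\rho=(\mathrm{Re}\,z,\mathrm{Im}\,z)$. Completing the square,

$$
\mathcal H-\mu J=\frac\omega2\Big(-i\nabla_{\boldsymbol\rho}-\frac\mu\omega\hat{\mathbf z}\times\boldsymbol\rho\Big)^2+\frac{\gamma x^2}{2U}-\mathbf x\cdot\mathbf F-(U\nu+\mu)F_z .
$$

The last three terms have the minimum

$$
\mathcal G(\mu)=\begin{cases}-\dfrac{UF^2}{2\gamma}-\dfrac{\gamma(U\nu+\mu)^2}{2U},&\gamma|U\nu+\mu|\le UF,\\[2mm]-F|U\nu+\mu|,&\text{otherwise.}\end{cases}
$$

Hence $E_j-\mu j\ge\mathcal G(\mu)$ for all $\mu$.

For an upper bound, take an oscillator coherent state centred on a minimiser, with the expression in the square vanishing on average, and align the spin with the local field. Its energy is $\mathcal G(\mu)+\omega$. At $\mu=\delta_j$, Eq. (9) makes $\psi_j$ a ground state of $\mathcal H-\mu J$, so the trial energy bounds $E_j-\mu j$. For every $j$, therefore,

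$$
0\le E_j-\sup_{|\mu|<\omega}\,[\mu j+\mathcal G(\mu)]\le\omega. \tag{15}
$$

## IV. The Single Minimum Regime: Fock-Darwin Bounds

Let $0<\zeta\le1$, so that $\nu\ge F$. Equations (6) and (14) give $\delta_F<0<\delta_{F+1}$. The ground state is therefore unique and has $m=0$ for every trap strength. This includes the point $\zeta=1$, where the effective mass diverges.

For $\zeta<1$, replace $\bar s$ by $F$ in Eq. (11):

$$
\Big(1+\frac{F\delta}{\Delta}\Big)\Big(1-\frac{\delta^2}{\omega^2}\Big)=\zeta. \tag{16}
$$

The left side equals $1$ at $\delta=0$, vanishes at $\pm\omega$, and tends to $+\infty$ as $\delta\to-\infty$. This cubic thus has exactly one root $\omega_+$ in $(0,\omega)$ and one root $-\omega_-$ in $(-\omega,0)$. Since $\bar s<F$, no exact spacing lies in $[-\omega_-,\omega_+]$. Consequently,

$$
\omega_+<E_{j+1}-E_j<\omega\quad(j\ge F),\qquad\omega_-<E_{j-1}-E_j<\omega\quad(j\le F). \tag{17}
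$$

For a weak trap, the roots are

$$
\omega_\pm/\omega=\sqrt{1-\zeta}\pm\tfrac12F\chi\zeta+O(\chi^2).
$$

To this order these are the Fock-Darwin frequencies of Ref. [3], including the splitting by the Berry curvature. Equation (16) continues them to lower bounds that hold at every $\chi$.

## V. Ring Minima Regime

### A. The Flux Rule for an Arbitrary Trap

Let $|\nu|<F$, and let $\psi_j$ be a ground state. If $j>-F$, then $\delta_j\le0$ and Eq. (14) force $\nu>j-2$. If $j=-F$, this inequality is automatic. In the same way, $\nu<j+2$. By Eq. (2),

$$
\boxed{\;|m-\Phi/\Phi_0|<2\;} \tag{18}
$$

The flux of the lowest band therefore fixes the angular momentum to within two units, even when the trap mixes all $2F+1$ bands.

The ground state also passes through the full sequence of values predicted by the ring model. Fix $\omega$ and $U$. For $-F<j\le F$, the spacing $\delta_j$ is analytic in $\nu$ and changes sign across the window (13), so it has a finite, non-zero number of zeros. By Eq. (9), no two spacings vanish together. Every transition thus changes $j$ by exactly one.

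Now let $-F\le j<F$. At the smallest zero of $\delta_{j+1}$ we have $\delta_j<0$, so $\delta_j<0<\delta_{j+1}$ just below it. Together with Sec. IV, this shows that *every $j$ with $|j|\le F$ is the unique ground state on an open interval of Zeeman fields*.

### B. The Sign of the Angular Momentum

For $\Delta>0$ and $0<j\le F$, we have $E_j<E_{-j}$. To see this, take the components $u_s$ of $\psi_{-j}$. For each $\rho$ and each $s>0$, place the larger of $u_s,u_{-s}$ at $s$ and the smaller at $-s$. Use the result as a trial state for $\mathcal H_j$.

This rearrangement preserves the norm, the radial kinetic energy and the diagonal terms even in $s$. It does not increase the energy of $-2g\rho F_x$, since it pairs larger components with larger ones. For each pair $\pm s$, the odd diagonal terms change from

$$
-s\Big(U\nu-\frac{\omega j}{\rho^2}\Big)(u_s^2-u_{-s}^2)\qquad\text{to}\qquad-s\Big(U\nu+\frac{\omega j}{\rho^2}\Big)|u_s^2-u_{-s}^2| .
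$$

This is a strict decrease wherever $u_s\ne u_{-s}$, as happens near the origin for $s=j$.

The ground states for $\Delta>0$ therefore have $j\ge0$, and the case $\Delta<0$ is the mirror image. At $\Delta=0$, the symmetry $E_j=E_{-j}$ and Eq. (9) select $j=0$ or $j=\pm\frac12$. The values that occur for $\Delta>0$ are thus exactly $m=0,-1,\dots,-\lfloor F\rfloor$. In particular, a spin-1/2 particle has $m=0$ for all couplings and traps.

### C. Recovery of the Half-Integer Rule

For a very strong trap, Eq. (7) already places the transitions at half-integer flux. We now derive the same rule for $\omega\to0$ at fixed $F$, $U$ and $|\nu|<F$.

Write $(\mathbf x,U\nu)=Ub\,\mathbf n$, with $b\ge0$ and $\mathbf n$ a unit vector. Then

$$
\frac{\mathcal H}{U}+\frac{F^2+\nu^2}{2}=-\frac{\omega^2}{2}\nabla_{\mathbf x}^2+\frac12(b-F)^2+b\,(F-\mathbf n\cdot\mathbf F). \tag{19}
$$

All three terms on the right are non-negative. By the trial state of Sec. III E with $\mu=0$, their sum is at most $\omega/U$ in a ground state $\psi_j$. As $\omega\to0$, this state concentrates on the ring $b=F$, with its spin along $\mathbf n$. The local mean of $F_z$ then tends to $Fn_z=\nu$.

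We now use Bloch's argument for persistent currents [13]. Let $\vartheta(x)$ be smooth, compactly supported in $x>0$, and equal to one near the ring. The states $\vartheta e^{\mp i\varphi}\psi_j$ cannot lie below the ground energy, which gives

$$
\Big\langle\vartheta'^2+\frac{\vartheta^2}{x^2}\big[1\mp2(j-F_z)\big]\Big\rangle\ge0 .
$$

Hence $\limsup_{\omega\to0}|m-\Phi/\Phi_0|\le\frac12$.

## VI. Higher Spin Systems

The half-integer rule holds at both extremes of trap strength, so one might expect it to hold in between. We now show that it fails there, and that the constants in Eqs. (13) and (18) are optimal.

### A. The Crossover Hamiltonian

Fix $K>0$, $q\in\mathbb R$ and an integer $k\ge0$. Let $F\to\infty$ with

$$
\omega=U\sqrt{KF},\qquad\nu=F-q,\qquad j=F-k .
$$

For $q>0$ this means $\Phi/\Phi_0=-q$ and $m=-k$. Put $\mathbf x=U\nu\sqrt{2/F}\,\boldsymbol\xi$. The first term of Eq. (19) becomes $-\frac K4(F/\nu)^2\nabla_{\boldsymbol\xi}^2$. Also $b=\nu\sqrt{1+2\xi^2/F}$, so $b-F\to\xi^2-q$ locally uniformly.

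Identify the spin state $|F-l\rangle$ with the $l$th basis vector of $\ell^2$. The spin state $|\mathbf n\rangle$ aligned with $\mathbf n$ has components

$$
\binom{2F}{l}^{1/2}\cos^{2F-l}\frac\theta2\,\sin^l\frac\theta2\;e^{il\varphi},\qquad\tan\theta=\sqrt{2/F}\,\xi .
$$

It converges in norm, locally uniformly, to the Glauber state $|\boldsymbol\xi\rangle$ with components $e^{-\xi^2/2}\xi^le^{il\varphi}/\sqrt{l!}$. For a scalar function $\phi$,

$$
\big\|\nabla(\phi|\mathbf n\rangle)\big\|^2=\Big|\Big(i\nabla-\frac{F(1-\cos\theta)}{\xi}\hat{\boldsymbol\varphi}\Big)\phi\Big|^2+\frac F2\Big(\theta'^2+\frac{\sin^2\theta}{\xi^2}\Big)|\phi|^2 .
$$

This tends to $|(i\nabla-\xi\hat{\boldsymbol\varphi})\phi|^2+2|\phi|^2$, which equals $\|\nabla(\phi|\boldsymbol\xi\rangle)\|^2$. The constant $2$ is the trace of the quantum metric [14]. We are led to

$$
\tilde{\mathcal H}=\frac K4\Big[(i\nabla_{\boldsymbol\xi}-\xi\hat{\boldsymbol\varphi})^2+2\Big]+\frac12(\xi^2-q)^2, \tag{20}
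$$

a quartic well in a uniform momentum-space magnetic field. Let $e_k(K,q)$ be its lowest eigenvalue on functions proportional to $e^{-ik\varphi}$. The following two bounds show that

$$
\frac{E_{F-k}}U+\frac{F^2+\nu^2}2\to e_k(K,q). \tag{21}
$$

*Upper bound.* Insert $\phi|\mathbf n\rangle$ in Eq. (19), with $\phi$ smooth, compactly supported and of angular momentum $-k$. This state has $J=F-k$. The last term vanishes, and the other two converge to $\langle\phi|\tilde{\mathcal H}|\phi\rangle$.

*Lower bound.* By the upper bound, each term of Eq. (19) stays bounded in the exact states $\psi_{F-k}$. The first term bounds these states in $H^1(\mathbb R^2;\ell^2)$. The second makes their weight at large $\xi$ uniformly small, since $b$ increases with $\xi$. The third makes their component orthogonal to $|\mathbf n\rangle$ of norm $O(F^{-1/2})$, since $b\ge\nu$ and $F-\mathbf n\cdot\mathbf F$ has unit gap. Their weight at large $l$ is then also uniformly small.

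By Rellich's theorem, every subsequence has a further subsequence that converges in $L^2$, and weakly in $H^1$, to a normalised state $\phi|\boldsymbol\xi\rangle$ in which $\phi$ has angular momentum $-k$. Drop the third term. Lower semicontinuity of the other two bounds the limiting energy below by $\langle\phi|\tilde{\mathcal H}|\phi\rangle\ge e_k$.

### B. Optimality of the Flux Rule

In the sector $-k$, the operator $(i\nabla-\xi\hat{\boldsymbol\varphi})^2$ has lowest eigenvalue $2$ and gap $4$. Its lowest state is the Landau orbital $\xi^ke^{-\xi^2/2-ik\varphi}$, in which $\xi^2$ has mean and variance $k+1$. Therefore

$$
\lim_{K\to\infty}(e_k-K)=\tfrac12\big[(k+1-q)^2+k+1\big].
$$

The upper bound follows by using this orbital as a trial state. For the lower bound, the gap forces the minimisers to converge to it in $L^2$, and Fatou's lemma applies. For $k\ge1$, it follows that

$$
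e_k-e_{k-1}\to k+1-q. \tag{22}
$$

The ring model puts this transition at $q=k-\frac12$. Here it occurs at $q=k+1$, a shift of exactly $3/2$.

Now take any $q\in(0,2)$. For large enough $K$, and then large enough $F$, Eqs. (21) and (22) give $\delta_F<0$. The exact ground state then has $m=0$, so $|m-\Phi/\Phi_0|=q$. By Eq. (14), $\delta_F$ also has a zero with $F-2<\nu<F-q$. Letting $q\to2$ shows that neither the $2$ in Eq. (18) nor the $3/2$ in Eq. (13) can be replaced by a smaller constant independent of $F$.

## VII. Experimental Considerations

*Dipole spectroscopy.* The matrix element $A$ of Sec. III B never vanishes. A dipole drive therefore couples a ground state $\psi_j$ to both neighbours, at the frequencies $\delta_{j+1}$ and $-\delta_j$. In the single minimum regime, Eq. (17) bounds both lines without the condition $F\chi\lesssim1$ required in Ref. [3].

*Rotation.* In a frame rotating at angular velocity $|\mu|<\omega$, the Hamiltonian is $\mathcal H-\mu J$. By Eq. (9), its unique ground state is $\psi_j$ throughout the non-empty interval $\delta_j<\mu<\delta_{j+1}$. Each angular momentum appears exactly once as $\mu$ increases.

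*Large spins.* Equation (4) is also a two-mode Dicke Hamiltonian for $2F$ two-level systems [8]. Such collective spins are a natural setting for the shifted transitions of Eq. (22).

## VIII. Conclusions

We have replaced the momentum-space Fock-Darwin and ring spectra by the exact relations (11) and (12), and shown that the lowest energies are strictly convex in angular momentum. For every spin and trap, the ground state has $m=0$ in the single minimum regime. In the ring minima regime it passes through all the values predicted by the ring model, in unit steps, and stays within two units of the Berry flux. The constant two is optimal.

Our results concern the lowest state of each angular momentum, and not radial excitations. Two questions remain open. We have not found the best constant in Eq. (18) at a fixed spin, and for $F\le2$ the bound adds nothing to Sec. V B. We have also not proved that each pair of levels crosses only once as $\Delta$ is varied, although any repeated crossings are finite in number and lie in the window (13).

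## Appendix A: Stable Polynomials in Momentum Space

Call a polynomial *stable* if it does not vanish when all its variables have positive real part. We use the standard facts [9,10] that each of the following operations gives a stable polynomial or zero:

- multiplying stable polynomials, rescaling a variable by a positive number, identifying variables, or setting one to zero;
- differentiating, or reversing a variable, $f(t)\mapsto t^df(1/t)$ with $d\ge\deg f$;
- taking limits of bounded degree (Hurwitz);
- polarising a variable $w$ of degree at most $N$, that is, replacing $w^k$ by $\binom Nk^{-1}$ times the $k$th elementary symmetric polynomial in $w_1,\dots,w_N$ (Grace-Walsh-Szegő);
- applying $Q(\partial)$ for a stable polynomial $Q$ (Lieb-Sokal).

Since $1+czy$ is stable for $c\ge0$, the operators $1+c\,\partial_z\partial_y$ and $e^{c\,\partial_z\partial_y}$ are allowed. We also use Newton's inequalities: if $\sum_{k=0}^n\binom nkG_k\tau^k$ is real and has only real zeros, then $G_k^2\ge G_{k-1}G_{k+1}$. In particular, its coefficients are log-concave when they are non-negative.

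*Admissible states.* Let $N=2F$, and represent $|s\rangle$ by $\binom Nk^{1/2}w^k$ with $k=F+s$. Then $F_-=\partial_w$ and $F_+=Nw-w^2\partial_w$.

Consider states $\Psi=e^{-\rho^2/2}f(z,\bar z,w)$, where $f(z,y,w)$ is a polynomial with non-negative coefficients. We call $\Psi$ *admissible* if

$$
\hat f(t,z,y,w)=t^Df(tz,y/t,tw)
$$

is stable, where $D$ is large enough to clear denominators. Here $z$ and $y$ are independent variables. The coefficient of $t^{D+F+j}$ represents the component $\Psi_j$ with $J=j$.

Monomials are admissible. For $\alpha,\epsilon>0$, admissibility is preserved by $\alpha^J$, which rescales $t$. It is also preserved by multiplication with $1+\epsilon z$ or $1+\epsilon\bar z$, which supply the stable factors $1+\epsilon tz$ and $t+\epsilon y$. In particular,

$$
\Psi^{(d)}=e^{-\rho^2/2}(1+z)^d(1+\bar z)^d\,|{-F}\rangle \tag{A1}
$$

is admissible. It has positive overlap with every $\psi_j$ for which $|j+F|\le d$.

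*Imaginary-time evolution.* If $\Psi$ is admissible and $\beta>0$, then $e^{-\beta\mathcal H}\Psi$ is an $L^2$ limit of admissible states supported in the same finite set of sectors.

To prove this, set $\tau=\beta/r$, $c=e^{-\omega\tau}$ and $\epsilon=g\tau$. Up to positive constants, the four terms of Eq. (4) generate the steps

$$
\begin{aligned}
f&\mapsto\big[e^{(1-c^2)\partial_z\partial_y}f\big](cz,cy,w),\\
f&\mapsto(1+\epsilon yw)^N f\big(z,y,(w^{-1}+\epsilon y)^{-1}\big),\\
f&\mapsto f(z,y,w+\epsilon z),\\
f&\mapsto f(z,y,e^{\tau U\nu}w).
\end{aligned}
$$

The first is Mehler's formula. Each step conserves $J$ and maps polynomials with non-negative coefficients to such polynomials. Each acts on $\hat f$ by the same formula, with $t$ a spectator. Each preserves stability: the first by the list above, and the others because the right half-plane is closed under sums and inversion. So $r$ cycles of these steps give an admissible state.

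For convergence as $r\to\infty$, note that the first step is the transition operator of a planar Ornstein-Uhlenbeck process $Z$, with invariant density $e^{-\rho^2}/\pi$. The $r$-fold cycle is the expectation of an ordered product of spin matrices along $Z$, applied to $f(Z_\beta,\bar Z_\beta,w)$. On every continuous path, this product converges to the time-ordered exponential in the Feynman-Kac formula for $e^{-\beta(\mathcal H-\omega)}$. Uniformly in $r$, the integrand is bounded by $C\exp(C\sup_{\sigma\le\beta}|Z_\sigma|)$, which is square integrable for the stationary process. Jensen's inequality and dominated convergence then give convergence in $L^2$.

*Overlaps.* If $\Psi$ and $\Psi'$ are admissible, then

$$
\sum_j\langle\Psi'_j|\Psi_j\rangle\,\tau^{D+F+j}\quad\text{has only real zeros, or vanishes identically.} \tag{A2}
$$

To see this, start from the stable product $\hat f'(t',y,z,w')\hat f(t,z,y,w)$. Polarise $w$ and $w'$, apply $e^{\partial_z\partial_y}\prod_{i=1}^N(1+\partial_{w_i}\partial_{w_i'})$, and set every variable except $t,t'$ to zero. The first operator performs the Gaussian integral over momentum, and the second performs the spin inner product. Up to a constant, the result is the polynomial (A2) at $\tau=tt'$, and it is stable or zero. Since $tt'$ covers $\mathbb C\setminus(-\infty,0]$, the claim follows.

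## Appendix B: Ratios of Neighbouring Wave Functions

Take an admissible state, and extract from $\hat f$ the coefficient of $w^{F+s}$ by differentiating and setting $w=0$. By differentiation and reversal in $t$, retain only the sectors $j-1$ and $j$. Finally, set $z=y=\rho$.

Suppose that the two radial components are non-zero, and write them as $e^{-\rho^2/2}v(\rho)$ and $e^{-\rho^2/2}u(\rho)$. The operations above show that

$$
v(\rho)+Ct\,u(\rho)
$$

is stable in $(\rho,t)$, for some $C>0$. The polynomials $u$ and $v$ are then stable too. For $\mathrm{Re}\,\rho>0$, the root $t=-v/(Cu)$ cannot have positive real part, so $R=u/v$ has $\mathrm{Re}\,R\ge0$.

Since $R$ is positive on the positive real axis, it maps the open right half-plane into itself. It is a positive-real function in the sense of network theory. The Schwarz-Pick lemma gives $|R'(\rho)|\le R(\rho)/\rho$ for $\rho>0$. Thus $\rho R$ is non-decreasing and $R/\rho$ is non-increasing. These properties do not depend on how the two sectors are normalised.

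Now evolve the state (A1), with $d$ large enough to include both sectors. As $\beta\to\infty$, its normalised sector components tend to $\psi_{j-1}$ and $\psi_j$. By Appendix A, there is a sequence of admissible states whose normalised components have the same limits in $L^2$, and almost everywhere along a subsequence. The limits are positive and smooth for $\rho>0$, so their ratio inherits both monotonicity properties. This proves Eq. (8).

## Appendix C: Strict Convexity of the Spectrum

*Convexity.* This step follows the mechanism of Ref. [12]. Let $\Psi$ be the state (A1), and put $Z_j=\langle\Psi_j|e^{-\beta\mathcal H}|\Psi_j\rangle$. By Appendix A, the generating polynomial of the $Z_j$ has only real zeros, so $Z_j^2\ge Z_{j-1}Z_{j+1}$. For $d$ large enough, $-\beta^{-1}\ln Z_i\to E_i$ in all three sectors. Hence $\delta_{j+1}\ge\delta_j$ for all parameters.

*A consequence of equality.* Suppose that $\delta_{j+1}=\delta_j=\mu$ at some parameter values. Section III B, which does not use Eq. (9), gives $|\mu|<\omega$. The operator $\mathcal H-\mu J$ then has discrete spectrum, since its oscillator frequencies are $\omega\pm\mu$. By convexity, its ground space is spanned by consecutive states $\phi_k=\psi_{j_0+k}$, with $k=0,\dots,n$ and $2\le n<\infty$. Let $P$ be the projector onto this space.

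Adding a small multiple of $\rho^2$ to $\mathcal H$, of either sign, only changes the mass $M$. The second difference $E_{j_0}-2E_{j_0+1}+E_{j_0+2}$ stays non-negative under this change, and it vanishes at the original parameters. Its derivative therefore vanishes there. With $\varrho_k=\langle\phi_k|\rho^2|\phi_k\rangle$, the Hellmann-Feynman theorem gives

$$
\varrho_0-2\varrho_1+\varrho_2=0. \tag{C1}
$$

*The degenerate states form a spin multiplet.* Let $\mathcal C$ be the closure of the set of vectors $P\Psi$ with $\Psi$ admissible. It contains $\phi_0$ and $\phi_n$, which are obtained from monomials. Each $P\Psi$ is a limit of admissible states in a fixed finite set of sectors, because $P$ is the limit of a multiple of $e^{-\beta(\mathcal H-\mu J)}$.

Two properties follow by continuity. First, statement (A2) holds for any two members of $\mathcal C$. Second, $\mathcal C$ is preserved by $\alpha^J$ and by $PQ$, where $Q$ is any product of factors $1+\epsilon z$ and $1+\epsilon'\bar z$ with $\epsilon,\epsilon'>0$. Here $PQ$ is bounded because the $\phi_k$ decay rapidly.

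Put $a_k=\langle\phi_k|z|\phi_{k-1}\rangle>0$. Then $\mathcal C$ contains

$$
\lim_{r\to\infty}[P(1+z/r)]^r\phi_0=\sum_{k=0}^n c_k\phi_k,\qquad c_k=\frac{a_1\cdots a_k}{k!}.
$$

By (A2), the polynomial $\sum_kc_k^2\tau^k$ has only real zeros. Newton's inequalities then say that $a_k^2/[k(n-k+1)]$ is non-increasing in $k$. Starting instead from $\phi_n$, and using $\bar z$, shows that the same sequence is non-decreasing. Therefore $a_k=a\sqrt{k(n-k+1)}$ for some $a>0$, and $c_k=a^k\binom nk^{1/2}$. Applying $a^{-J}$ and rescaling, we find

$$
\Theta=\sum_{k=0}^n\binom nk^{1/2}\phi_k\in\mathcal C .
$$

*The contradiction.* For $\epsilon>0$, the vector $\Theta_\epsilon=P(1+\epsilon z)^2(1+2\epsilon\bar z)\Theta$ also lies in $\mathcal C$. Define $G_k=\binom nk^{-1/2}\langle\phi_k|\Theta_\epsilon\rangle$. Statement (A2) for the pair $\Theta,\Theta_\epsilon$ shows that $\sum_k\binom nkG_k\tau^k$ has only real zeros. Hence $G_1^2\ge G_0G_2$.

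On the other hand,

$$
\binom nk^{-1/2}\langle\phi_k|z|\Theta\rangle=ak,\qquad\binom nk^{-1/2}\langle\phi_k|\bar z|\Theta\rangle=a(n-k),
$$

so that

$$
G_k=1+2an\epsilon+\epsilon^2(4\varrho_k+d_k)+O(\epsilon^3),\qquad d_k=\binom nk^{-1/2}\langle\phi_k|z^2|\Theta\rangle .
$$

Conservation of $J$ gives $d_0=d_1=0$, while positivity of the radial functions gives $d_2>0$. Using Eq. (C1),

$$
G_1^2-G_0G_2=-d_2\,\epsilon^2+O(\epsilon^3),
$$

which is negative for small $\epsilon$. This contradiction proves Eq. (9).
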